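# A short proof of the dimension bounds for spaces of matrices with few eigenvalues in characteristic 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a field of characteristic 2 with more than two elements. De Seguins Pazzis recently determined the greatest dimension of a linear space of $n\times n$ matrices over $F$ whose members have at most one nonzero eigenvalue, or at most two eigenvalues. We give a short, elementary and self-contained proof of both results. The original proof has to analyse the spaces that have no "adapted vector". We avoid that analysis by showing that, except for small $n$, either the space or its transpose has an adapted vector.

## 1. Introduction

Unless stated otherwise, eigenvalues are taken in the ground field $F$ and counted without multiplicity. A linear subspace $S\subseteq M_n(F)$ is **$1^\star$-spec** if each of its members has at most one nonzero eigenvalue. It is **2-spec** if each of its members has at most two eigenvalues. Both properties are preserved by conjugation and by transposition.

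We prove the following main result of [7] (Theorems 1.6 and 1.7 there).

**Theorem** (de Seguins Pazzis). *Let $F$ be a field of characteristic 2 with $|F|>2$.*

1. *For $n\ge2$, the greatest dimension of a $1^\star$-spec subspace of $M_n(F)$ is $\binom n2+2$.*
2. *For $n\ge3$, the greatest dimension of a 2-spec subspace of $M_n(F)$ is $\binom n2+3$ if $n\ne4$, and $\binom n2+4$ if $n=4$.*

*The same holds if eigenvalues are counted in an algebraic closure $\overline F$.*

### Previous work

The subject begins with Gerstenhaber's bound $\binom n2$ for spaces of nilpotent matrices [2]. Quinlan [3] and de Seguins Pazzis [4] extended that bound to spaces of matrices with no nonzero eigenvalue. Spaces of matrices with at most one eigenvalue were treated in [5]. In characteristic other than 2, the sharp bounds for $1^\star$-spec and 2-spec spaces are $\binom n2+1$ and $\binom n2+2$ [6]. They are proved by induction, using an *adapted vector* (defined below).

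In characteristic 2, adapted vectors need not exist. The proof in [7], which is the only previous proof we know of, deals with this by showing that a space without adapted vectors must have a special form, called a *hurdle*. It uses:

- Atkinson's theorem on primitive spaces of bounded rank matrices [1];
- the dimension bounds of [3, 4, 5];
- covering and polynomial vanishing lemmas for families of subspaces;
- a splitting lemma and three confinement lemmas;
- a simultaneous induction on three statements.

The later paper [8] applies the same strategy to spaces of triangularizable matrices.

### What is new

The contribution of this paper is the proof. The main new ingredient is Lemma 1. It implies that **$S$ or $S^T$ has an adapted vector** whenever $S$ is $1^\star$-spec with $n\ge4$, or 2-spec with $n\ge5$. Since $\dim S=\dim S^T$, this is all that the induction needs. The remaining small sizes have short direct proofs. None of the tools listed above is used, and we rely on no result beyond basic linear algebra and elementary facts about polynomials.

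The following ideas come from [6, 7] and are reproved here: the reduction by an adapted vector, the extremal examples, the use of a companion matrix with zero diagonal, and the trace argument for 2-spec spaces with $n=3$. The restriction to a hyperplane that we use for $n=4$ is also a device of those papers. We modify the reduction slightly so that it no longer needs [3, 4].

The paper [7] also contains structural results, namely the theorem on hurdles and the classification of optimal 2-spec spaces for $n=4$. We neither use nor reprove them.

### Notation

Vectors are columns, $e_1,\dots,e_n$ is the standard basis, and the $E_{ij}$ are the matrix units. For a linear subspace $S\subseteq M_n(F)$ and $x\in F^n$, put
$$N_S(x)=\{a\in F^n:\ a^Tx=0\ \text{ and }\ xa^T\in S\}.$$
A nonzero vector $x$ is **adapted** to $S$ if $N_S(x)=\{0\}$, that is, if $S$ contains no matrix with trace zero and range $Fx$.

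## 2. The key lemma

**Lemma 1.** *Let $|F|\ge4$ and $n\ge4$. Let $S\subseteq M_n(F)$ be a linear subspace such that neither $S$ nor $S^T$ has an adapted vector. Then, for every $\omega\in F$, the space $S$ contains a matrix with characteristic polynomial*
$$t^{\,n-4}(t^2-1)(t^2-\omega^2).$$

*Proof.* We first find maps $a,b:F^n\setminus\{0\}\to F^n$, with $a(x)\in N_S(x)$ and $b(y)\in N_{S^T}(y)$, and a basis $x_1,\dots,x_n$ of $F^n$, such that the four scalars
$$a(x_1)^Tx_2,\qquad a(x_2)^Tx_1,\qquad b(y_{n-1})^Ty_n,\qquad b(y_n)^Ty_{n-1}\tag{$*$}$$
are nonzero. Here $y_1,\dots,y_n$ is the dual basis, defined by $y_i^Tx_j=\delta_{ij}$.

*Suppose that $F$ is finite, with $q$ elements.* By hypothesis we can choose all the $a(x)$ and $b(y)$ nonzero. Pick the ordered basis $(x_i)$ uniformly at random. Given $x_1$, the vector $x_2$ is uniform on $F^n\setminus Fx_1$. The hyperplane $\{z:a(x_1)^Tz=0\}$ contains $Fx_1$, so the first scalar in $(*)$ vanishes with probability
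$$\frac{q^{n-1}-q}{q^n-q}<\frac1q\le\frac14 .$$
The same holds for the second scalar. It also holds for the last two, because the dual basis is uniformly distributed as well. The four probabilities add up to less than 1, so a suitable basis exists.

*Suppose that $F$ is infinite.* The condition $a\in N_S(x)$ is a linear system $L(x)a=0$, where $L$ is a matrix with $n$ columns whose entries are linear forms in $x$. This system has a nonzero solution for every $x$. Hence every $n\times n$ minor of $L$ vanishes on $F^n$, and so is the zero polynomial. The system therefore has a nonzero solution over the field of rational functions. Clearing denominators gives a polynomial map $a$, not identically zero, with $a(x)\in N_S(x)$ for all $x$. Choose $b$ in the same way.

Each scalar in $(*)$ is now a polynomial in the entries of $X=(x_1|\cdots|x_n)$ divided by a power of $\det X$. None of the four numerators is the zero polynomial. Indeed, take $x\neq0$ and $z$ with $a(x)^Tz\ne0$. As $a(x)^Tx=0$, the vectors $x,z$ are independent, so they can be placed in any two positions of a basis. The same argument applies to $b$, since every basis is the dual of a basis. As $F$ is infinite, the product of $\det X$ and the four numerators is nonzero at some $X\in M_n(F)$. This gives a suitable basis.

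*Construction of the matrix.* In the basis $(x_i)$, an operator $A$ has $(i,j)$ entry $y_i^TAx_j$. In this basis, the following four members of $S$ have zero diagonal and the stated shapes.

| Member of $S$ | Zero outside | Nonzero entry, by $(*)$ |
|---|---|---|
| $x_1\,a(x_1)^T$ | row $1$ | $(1,2)$ |
| $x_2\,a(x_2)^T$ | row $2$ | $(2,1)$ |
| $b(y_{n-1})\,y_{n-1}^T$ | column $n-1$ | $(n,n-1)$ |
| $b(y_n)\,y_n^T$ | column $n$ | $(n-1,n)$ |

Since $n\ge4$, a suitable linear combination of them has the block form
$$\begin{pmatrix}J&*&*\\0&0_{n-4}&*\\0&0&\omega J\end{pmatrix},\qquad\text{where } J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
This matrix has the required characteristic polynomial. ∎

## 3. Reducing the size

Let $m_n$ be the greatest dimension of a $1^\star$-spec subspace of $M_n(F)$.

**Lemma 2.** *Let $|F|>2$ and $n\ge2$. Let $S\subseteq M_n(F)$ be a linear subspace and $x\in F^n$ a nonzero vector.*

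*(a) If $S$ is 2-spec, then $\dim S\le n+m_{n-1}+\dim N_S(x)$.*

*(b) If $S$ is $1^\star$-spec and $x$ is adapted to $S$, then $\dim S\le n-1+m_{n-1}$.*

*Proof.* When $Ax\in Fx$, write $\overline A$ for the operator induced by $A$ on $F^n/Fx$. Every eigenvalue of $\overline A$ is an eigenvalue of $A$.

(a) The subspace $S_0=\{A\in S:Ax=0\}$ has codimension at most $n$ in $S$. Its members have the eigenvalue $0$, so they have at most one other. Hence the image of $S_0$ under $A\mapsto\overline A$ is $1^\star$-spec and has dimension at most $m_{n-1}$. The kernel of this map is $\{xa^T:a\in N_S(x)\}$, and (a) follows.

(b) The subspace $S_1=\{A\in S:Ax\in Fx\}$ has codimension at most $n-1$ in $S$, so it suffices to show that $\dim S_1\le m_{n-1}$. Let $R$ and $K$ be the image and the kernel of $A\mapsto\overline A$ on $S_1$. The space $R$ is $1^\star$-spec, so we are done if $K=\{0\}$.

Suppose that $K\ne\{0\}$. Its members have the form $xa^T$, and the trace is injective on $K$ because $x$ is adapted. So $K=FP$ for some $P$ with $Px=x$. By adding a multiple of $P$ to $A\in S_1$, we can give it any eigenvalue we like on $x$ without changing $\overline A$. As $|F|>2$ and $S$ is $1^\star$-spec, it follows that $\overline A$ has no nonzero eigenvalue.

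Therefore $I\notin R$, and the only possible eigenvalue of $\overline A+cI$ is $c$. Thus $R\oplus FI$ is $1^\star$-spec, and $\dim S_1=\dim R+1\le m_{n-1}$. ∎

## 4. Proof of the theorem

In this section $F$ has characteristic 2 and $|F|>2$, so $|F|\ge4$. Fix $\omega\in F\setminus\{0,1\}$. The elements $1,\omega,1+\omega$ are distinct and nonzero, and their sum is $0$. So the companion matrix $C\in M_3(F)$ of $(t+1)(t+\omega)(t+1+\omega)$ has **zero diagonal and three distinct nonzero eigenvalues**.

### 4.1. The upper bound for $1^\star$-spec spaces

Let $S\subseteq M_n(F)$ be $1^\star$-spec.

**The case $n=2$.** Since $\operatorname{diag}(1,\omega)\notin S$, we have $\dim S\le3$.

**The case $n=3$.** Suppose that $\dim S\ge6$. Since $C\notin S$, some $E_{ij}$ with $i\ne j$ is not in $S$. After permuting the basis, we may assume that $U=E_{13}\notin S$.

*Claim. Every nilpotent matrix $N$ whose first column or last row is zero belongs to $S+FU$.*

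There is a basis in which both $N$ and $U$ are strictly upper triangular. If the first column of $N$ is zero, take $e_1$ followed by lifts of a basis that triangularizes $N$ on $F^3/Fe_1$. If the last row of $N$ is zero, take a basis that triangularizes $N$ on $\langle e_1,e_2\rangle$, followed by $e_3$.

In this basis, the upper triangular members of $S$ form a space of dimension at least $6+6-9=3$. Their diagonals form a space of dimension at most 1. Otherwise the space of diagonals would project onto $F^2$ along some pair of coordinates, and a member of $S$ would have both eigenvalues $1$ and $\omega$.

Hence $S$ meets the 3-dimensional space of strictly upper triangular matrices in dimension at least 2. That space contains $U\notin S$, so it lies in $S+FU$. This proves the claim.

The matrices $E_{12}$, $E_{21}$ and $E_{11}+E_{12}+E_{21}+E_{22}$ are nilpotent with last row zero. So their sum $\operatorname{diag}(1,1,0)$ belongs to $S+FU$. In the same way, using matrices with first column zero, $\operatorname{diag}(0,1,1)\in S+FU$. Therefore $S$ contains
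$$\operatorname{diag}(1,\,1+\omega,\,\omega)+cE_{13}$$
for some $c\in F$. This triangular matrix has three nonzero eigenvalues, a contradiction. Thus $m_3\le5=\binom32+2$.

**The case $n\ge4$.** No member of $S$ has both eigenvalues $1$ and $\omega$. By Lemma 1, $S$ or $S^T$ has an adapted vector. Applying Lemma 2(b) to that space and using induction, we get
$$\dim S\le n-1+m_{n-1}\le n-1+\binom{n-1}2+2=\binom n2+2 .$$

### 4.2. The upper bound for 2-spec spaces

Let $S\subseteq M_n(F)$ be 2-spec.

**The case $n\ge5$.** The matrix in Lemma 1 would have the three eigenvalues $0,1,\omega$. So $S$ or $S^T$ has an adapted vector, and Lemma 2(a) gives
$$\dim S\le n+m_{n-1}\le\binom n2+3 .$$

**The case $n=3$.** If a trace-zero matrix in $M_3(F)$ has distinct nonzero eigenvalues $\alpha,\beta$, then it has the third eigenvalue $\alpha+\beta\notin\{\alpha,\beta\}$. So the trace-zero members of $S$ form a $1^\star$-spec space, and $\dim S\le1+m_3\le6=\binom32+3$.

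**The case $n=4$.** Suppose that $\dim S\ge11$. Lemma 2(a) gives $\dim N_S(x)\ge11-4-5=2$ for every $x\ne0$. Since $C\oplus0\notin S$, some $E_{ij}$ with $i\neq j$ is not in $S$. After permuting the basis, we may assume that $E_{14}\notin S$.

Put $H=\langle e_1,e_2,e_3\rangle$. The subspace $W=\{x\in H:xe_4^T\in S\}$ does not contain $e_1$. The complement of a proper subspace spans the whole space, so $H$ has a basis $x_1,x_2,x_3$ with every $x_i\notin W$.

Consider the map sending $a\in N_S(x_i)$ to the linear form $z\mapsto a^Tz$ on $H$. An element of its kernel is a multiple of $e_4$, and $e_4\notin N_S(x_i)$ because $x_i\notin W$. So the map is injective. As $\dim N_S(x_i)\geq 2$, its image is the whole 2-dimensional space of forms on $H$ that vanish at $x_i$.

Since $C$ has zero diagonal, we can therefore choose $a_i\in N_S(x_i)$ with $a_i^Tx_j=C_{ij}$ for all $i,j\in\{1,2,3\}$. The operator $\sum_{i=1}^3x_ia_i^T\in S$ maps $H$ into itself, and its restriction to $H$ has matrix $C$ in the basis $x_1,x_2,x_3$. So it has at least three eigenvalues, a contradiction. Thus $\dim S\le10=\binom42+4$.

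### 4.3. Sharpness, and eigenvalues in $\overline F$

A space that satisfies either spectral condition over $\overline F$ also satisfies it over $F$, so the upper bounds apply to it. It remains to attain the bounds with eigenvalues counted in $\overline F$.

A trace-zero matrix $A\in M_2(F)$ has characteristic polynomial $t^2+\det A$, so it has exactly one eigenvalue in $\overline F$. Consider the space of all matrices
$$\begin{pmatrix}A&B\\0&D\end{pmatrix},$$
where $A\in M_2(F)$ has trace zero, $B$ is arbitrary, and $D\in M_{n-2}(F)$ is strictly upper triangular. Its dimension is
$$3+2(n-2)+\binom{n-2}2=\binom n2+2,$$
and each of its members has at most one nonzero eigenvalue in $\overline F$.

For $n\ge3$ this space does not contain $I_n$. Adding $FI_n$ gives a space of dimension $\binom n2+3$ whose members have at most two eigenvalues in $\overline F$.

For $n=4$, let $A$ and $D$ both range over the trace-zero $2\times2$ matrices, with $B$ arbitrary. This gives a space of dimension 10 whose members have at most two eigenvalues in $\overline F$. The theorem is proved. ∎

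## 5. A remark on other characteristics

Half of the proof of Lemma 1 recovers the upper bounds of [6]. Let $\operatorname{char}F\ne2$ and $n\geq2$, and suppose that $S$ has no adapted vector. Impose only the first two conditions in $(*)$, which is possible over every field. The first two rows of the table then give a member of $S$ with characteristic polynomial $t^{n-2}(t^2-1)$.

Since $1\ne-1$, every $1^\star$-spec space with $n\ge2$ and every 2-spec space with $n\ge3$ has an adapted vector. Starting from $m_1=1$, Lemma 2 gives the bounds $\binom n2+1$ and $\binom n2+2$.

In characteristic 2 the block $J$ has only one eigenvalue, so a second block is needed, and the transposed space supplies it. When $n=4$ the two blocks leave no room for the eigenvalue $0$, which accounts for the exceptional case in the theorem.
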